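\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\one}{\mathfrak{1}}
\newcommand{\dd}{\mathrm{d}}
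\newcommand{\lin}{\mathrm{lin}}
\newcommand{\su}{\mathrm{sum}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title{Sharp Conditions for the Classical Dynamics of Lattice Fermions with Long-Range Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how summable the interactions of a lattice-fermion system with long-range, or mean-field, terms must be for its classical dynamics to exist. Interactions are measured by $\sup_x\sum_{\cZ\ni x}w(|\cZ|)\|\Phi_\cZ\|$, where the weight $w$ grows at most linearly. No decay in the diameter of $\cZ$ is imposed. The self-consistency equations are well-posed for all such models if and only if $\int_1^\infty w(n)n^{-2}\dd n=\infty$. The resulting flows are all differentiable and obey Liouville's equation if and only if $w$ grows linearly. This removes the finite-range and exponential-decay hypotheses from the theorems of Bru and de Siqueira Pedra, and proves the backward evolution equation that they left open. We also obtain an absolutely summable, translation-invariant interaction whose finite-volume dynamics have no thermodynamic limit.
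\end{abstract}

\tableofcontents

\section{Introduction}

Since Bogoliubov's work on superfluidity and superconductivity, macroscopic averages of quantum fields have been replaced with numbers that are fixed by self-consistency. In 1962, Haag \cite{Haag} explained this replacement for the BCS model in terms of representations, and in 1967 Thirring and Wehrl \cite{TW} justified it for the time evolution of a solvable model. A Poisson structure behind the effective equations was found by Hepp and Lieb \cite{HL} in 1973 and later developed by B\'ona \cite{Bona}, among others. These rigorous results rely on permutation invariance.

Bru and de Siqueira Pedra \cite{BP1,BP2,BP3} dispensed with this symmetry. In their theory a mean-field term coexists with a short-range interaction, and the classical dynamics is a non-linear flow on the whole state space of the CAR algebra. They introduce a Banach space $\M$ of models, built on a spatial decay function $\mathbf F$. Their two main theorems on the classical dynamics each cover only part of it. The self-consistency equations are solved in \cite[Theorem 6.5]{BP2} when all the interactions forming the mean-field term have one common \emph{finite range}. Liouville's equation is obtained in \cite[Theorem 6.11]{BP2} when, in addition, $\mathbf F$ decays \emph{exponentially}. It is a point-wise identity on periodic states, and the backward equation in terms of generators is left open in the discussion following that theorem. To our knowledge, these restrictions have not been lifted since.

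More is known when there is no mean-field term. The infinite-volume dynamics exists for interactions that decay exponentially in the cardinality of their supports \cite[Theorem 6.2.4]{BR}, or that satisfy Lieb-Robinson bounds \cite{NOS}. Liggett's method of oscillations \cite[Chapter I]{Liggett} has also been adapted to quantum systems \cite{Matsui,BDPP}. In particular, the theorem of Bertini, De Sole, Posta and Presilla \cite[Theorem 2.2]{BDPP} covers autonomous spin interactions with $\sup_x\sum_{\cZ\ni x}|\cZ|\,\|\Phi_\cZ\|<\infty$. For interactions that are only absolutely summable, the existence of the dynamics is taken as a hypothesis, as in the recent work of Jak\v si\'c, Pillet and Szczepanek \cite{JPS}.\medskip

Here we look for conditions that are both sufficient and \emph{necessary}. We measure all interactions by $\sup_x\sum_{\cZ\ni x}w(|\cZ|)\|\Phi_\cZ\|$ and obtain a scale of spaces $\M_w$ of long-range models. The smallest one, with $w(n)=n$, already contains all of $\M$, for every $\mathbf F$. We prove the following:

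\begin{itemize}
\item Theorem \ref{thmSC}: the self-consistency equations are well-posed for all continuous time-dependent models in $\M_w$ if and only if $\int_1^\infty w(n)n^{-2}\dd n=\infty$. This allows $w(n)=n/(1+\ln n)$, which is not covered by the results quoted above even without a mean-field term. For $w(n)=n^\theta$ with $0\le\theta<1$, the thermodynamic limit of the dynamics can fail for an autonomous, translation-invariant interaction.

\item Theorem \ref{thmL}: for $w(n)=n$, the forward and backward evolution equations hold uniformly on the whole state space, and Liouville's equation holds uniformly on states of a given period. For every sublinear weight allowed by Theorem \ref{thmSC}, differentiability of the flow can fail, even for an autonomous, translation-invariant model at a translation-invariant state.

\item Corollary \ref{corL}: for $w(n)=n$, polynomials in local expectation values form a core for the generator of the autonomous classical dynamics.
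\end{itemize}

Several tools are borrowed. The oscillation seminorm and its propagation (Proposition \ref{propOsc}) are versions of those in \cite{Liggett,BDPP}. The dual distance is a relative of the quantum Wasserstein distance of \cite{DT}, and we use it in the spirit of Dobrushin's stability estimate \cite{Dobrushin} and Osgood's uniqueness criterion \cite{Osgood}. Our first counterexample uses the row and column operators of the Bacon-Shor code \cite{Shor,Bacon} and the Stern-Stolz divergence argument for continued fractions \cite{Wall}. It is made translation-invariant by storing instructions in the initial state, a familiar device in Hamiltonian complexity, see, e.g., \cite{Kay}. For classical stochastic particle systems, non-uniqueness was studied in \cite{GG}.

Sections \ref{secAlg}--\ref{secFun} set up the framework, keeping the notation of \cite{BP2} where possible. The main theorems are stated in Section \ref{secMain}. Their positive parts are proven in Section \ref{secProofs}, and the counterexamples are built in Section \ref{secEx}. Like \cite{BP2}, this paper concerns the classical part of the long-range dynamics. We do not revisit the quantum part \cite{BP3}. Quantum spins are discussed in Remark \ref{remSpin}.

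\begin{notation}\mbox{ }\newline
\emph{(i)} A norm without subscript is the $C^*$-norm or an operator norm. The unit of an algebra is $\one$.\newline
\emph{(ii)} Spaces of continuous mappings on a compact set carry the topology of uniform convergence. Constant functions of time are identified with their values.
\end{notation}

\section{Algebraic Setting for Lattice Fermion Systems}\label{secAlg}

\subsection{The CAR Algebra and its States}

Fix $d\in\N$ and a finite spin set $\mathrm S$. The letter $\cZ$ always denotes a non-empty finite subset of $\Z^d$, and $\Lambda_L\doteq[-L,L]^d\cap\Z^d$. For $\Lambda\subseteq\Z^d$, let $\U_\Lambda$ be the CAR $C^*$-algebra generated by $\{a_{x,\mathrm s}\}_{x\in\Lambda,\mathrm s\in\mathrm S}$. Put $\U\doteq\U_{\Z^d}$ and $\U_0\doteq\bigcup_L\U_{\Lambda_L}$. We write $\U^+$ for the even subalgebra, $\alpha_x$ for the translation automorphisms and $\mathrm{tr}$ for the tracial state. Even elements of $\U_\Lambda$ commute with $\U_{\Z^d\setminus\Lambda}$.

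The state space $E$ of $\U$ is compact and metrizable in the weak$^*$ topology, and $\mathrm{Aut}(E)$ is the set of its homeomorphisms. Splitting $A\in\U$ into real and imaginary parts gives
\begin{equation}\label{numrad}
\|A\|\le2\max_{\rho\in E}|\rho(A)|\ .
\end{equation}
Throughout, $\vec\ell\in\N^d$ is arbitrary but fixed, and $E_{\vec\ell}$ is the set of states invariant under $\ell_1\Z\times\dots\times\ell_d\Z$.

\subsection{Oscillations of Observables}

The Majorana operators at $x$ are $a_{x,\mathrm s}+a_{x,\mathrm s}^*$ and $i(a_{x,\mathrm s}-a_{x,\mathrm s}^*)$, $\mathrm s\in\mathrm S$. Let $\Gamma_x$ be the finite group of $*$-automorphisms that change the signs of some of them and fix the Majorana operators at all other sites. The average $\mathbb E_x$ over $\Gamma_x$ annihilates every Majorana monomial with a factor at $x$ and fixes the others. Put $\mathbb E_\cZ\doteq\prod_{x\in\cZ}\mathbb E_x$. The strong limit
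\[
\mathbb P_L\doteq\lim_{L'\to\infty}\mathbb E_{\Lambda_{L'}\setminus\Lambda_L}
\]
is a positive unital contraction onto $\U_{\Lambda_L}$. It commutes with every $\Gamma_x$ and tends strongly to the identity as $L\to\infty$.

\begin{definition}[Oscillations]\mbox{ }\newline
For $A\in\U$, let
\[
o_x(A)\doteq\max_{\gamma\in\Gamma_x}\|\gamma(A)-A\|\ ,\qquad o(A)\doteq(o_x(A))_{x\in\Z^d}\ ,\qquad\tn A\doteq\sum_xo_x(A)\ .
\]
The space $\D\doteq\{A\in\U:\tn A<\infty\}$ is normed by $\|A\|_\D\doteq\|A\|+\tn A$.
\end{definition}

\begin{lemma}[Properties of oscillations]\label{lemOsc}\mbox{ }\newline
\emph{(i)} $\tn A\le2|\cZ|\,\|A\|$ for $A\in\U_\cZ$.\newline
\emph{(ii)} $\|[B,A]\|\le2\|B\|\sum_{x\in\cZ}o_x(A)$ for $A\in\U$ and $B\in\U_\cZ\cap\U^+$.\newline
\emph{(iii)} $\|A-\mathrm{tr}(A)\one\|\le\tn A$ for $A\in\U$.\newline
\emph{(iv)} $\D$ is a Banach space on which the $\mathbb P_L$ are contractions tending strongly to the identity. In particular, $\U_0$ is dense in $\D$.
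\end{lemma}

\begin{proof}
Assertion (i) is immediate. By telescoping, $\|A-\mathbb E_\cZ A\|\le\sum_{x\in\cZ}o_x(A)$. This gives (ii), because $\mathbb E_\cZ A$ commutes with $B$, and (iii), because $\mathbb E_{\Lambda_L}A\to\mathrm{tr}(A)\one$. Each $o_x$ is norm-continuous, so $\D$ is complete by Fatou's lemma. The rest of (iv) follows from $o_x(\mathbb P_LA)\le o_x(A)$ and dominated convergence.
\end{proof}

We compare states by means of the distance
\[
\mathbf d(\rho,\rho')\doteq\sup\{|\rho(A)-\rho'(A)|:A\in\U_0,\ \tn A\le1\}\ .
\]
By Lemma \ref{lemOsc}, $\mathbf d\le2$, and $|\rho(A)-\rho'(A)|\le\mathbf d(\rho,\rho')\tn A$ for all $A\in\D$. Continuity on $E$ always refers to the weak$^*$ topology, and not to $\mathbf d$.

\section{Lattice Fermions with Summable Interactions}

\subsection{Weighted Banach Spaces of Interactions}

\begin{definition}[Weights]\mbox{ }\newline
A weight is a function $w:[1,\infty)\to[1,\infty)$ with $w(1)=1$ such that $w(n)$ and $n/w(n)$ are both non-decreasing.
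\end{definition}

\noindent A weight is continuous and satisfies $1\le w(n)\le n$ and $w(cn)\le cw(n)$ for $c\ge1$.

An interaction is a family $\Phi=(\Phi_\cZ)$ with $\Phi_\cZ\in\U_\cZ\cap\U^+$. It is translation-invariant if $\Phi_{\cZ+x}=\alpha_x(\Phi_\cZ)$ for all $x$ and $\cZ$. Let $\W_w$ be the Banach space of interactions with
\[
\|\Phi\|_w\doteq\sup_{x\in\Z^d}\sum_{\cZ\ni x}w(|\cZ|)\,\|\Phi_\cZ\|<\infty\ ,
\]
and $\W_w^\R$ its real subspace of self-adjoint interactions. We use the subscripts ``sum'' for $w\equiv1$ and ``lin'' for $w(n)=n$. Thus $\W_\lin\subseteq\W_w\subseteq\W_\su$.

\subsection{Derivations and Finite-Volume Dynamics}

For $\Phi\in\W_\su$, let $U_L^\Phi\doteq\sum_{\cZ\subseteq\Lambda_L}\Phi_\cZ$ and $\delta_L^\Phi\doteq i[U_L^\Phi,\cdot\,]$. For $A\in\D$, let $\delta^\Phi(A)\equiv\delta^\Phi_\infty(A)\doteq\sum_\cZ i[\Phi_\cZ,A]$. By Lemma \ref{lemOsc} (ii), this series converges absolutely and, for $L\in\N\cup\{\infty\}$,
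\begin{equation}\label{der}
\|\delta_L^\Phi(A)\|\le2\|\Phi\|_\su\tn A\ ,\qquad
\|(\delta^\Phi-\delta_L^\Phi)(A)\|\le2\sum_xo_x(A)\sum_{\cZ\ni x,\ \cZ\nsubseteq\Lambda_L}\|\Phi_\cZ\|\ .
\end{equation}
Consequently,
\begin{equation}\label{jc}
(L,\Phi,A)\mapsto\delta_L^\Phi(A)\in\U\quad\text{is continuous on }(\N\cup\{\infty\})\times\W_\su\times\D\ .
\end{equation}

For $\Psi\in C(\R;\W_\su^\R)$ and $L\in\N$, the finite-volume dynamics is the family of inner $*$-automorphisms that equal the identity at $t=s$ and satisfy
\[
\partial_t\tau_{t,s}^{(L,\Psi)}=\tau_{t,s}^{(L,\Psi)}\circ\delta_L^{\Psi(t)}\ ,\qquad\partial_s\tau_{t,s}^{(L,\Psi)}=-\delta_L^{\Psi(s)}\circ\tau_{t,s}^{(L,\Psi)}\ .
\]
They obey $\tau_{t,s}^{(L,\Psi)}=\tau_{r,s}^{(L,\Psi)}\tau_{t,r}^{(L,\Psi)}$.

For $\Phi\in\W_\lin$, the kernel $k^\Phi(x,y)\doteq4\sum_{\cZ\ni x,y}\|\Phi_\cZ\|$ defines an operator on $\ell^1(\Z^d)$, and $\|k^\Phi-k^{\Phi'}\|\le4\|\Phi-\Phi'\|_\lin$. For $\Psi\in C(\R;\W_\lin^\R)$, put
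\begin{equation}\label{defR}
\mathrm R_{t,s}^\Psi\doteq\one+\sum_{p\ge1}|t-s|^p\int_{0\le\theta_1\le\dots\le\theta_p\le1}k^{\Psi(s+\theta_1(t-s))}\cdots k^{\Psi(s+\theta_p(t-s))}\,\dd\theta_1\cdots\dd\theta_p\ .
\end{equation}

\begin{proposition}[Propagation of oscillations]\label{propOsc}\mbox{ }\newline
Let $\Psi\in C(\R;\W_\lin^\R)$, $A\in\D$, $L\in\N$ and $s,t\in\R$. Then $o(\tau_{t,s}^{(L,\Psi)}(A))\le\mathrm R_{t,s}^\Psi\,o(A)$ component-wise. In particular,
\[
\tn{\tau_{t,s}^{(L,\Psi)}(A)}\le\exp\Big(4\Big|\int_s^t\|\Psi(r)\|_\lin\,\dd r\Big|\Big)\tn A\ .
\]
\end{proposition}

\begin{proof}
Put $A(r)\doteq\tau_{t,r}^{(L,\Psi)}(A)$ and $H(r)\doteq U_L^{\Psi(r)}$. For $\gamma\in\Gamma_x$, the element $B(r)\doteq\gamma(A(r))-A(r)$ satisfies
\[
\partial_rB(r)=-i[\gamma(H(r)),B(r)]-i[\gamma(H(r))-H(r),A(r)]\ .
\]
The first term generates isometries. In the second, $\gamma(H(r))-H(r)$ is a sum over sets $\cZ\ni x$ of even elements of $\U_\cZ$ of norm at most $2\|\Psi(r)_\cZ\|$. Variation of constants and Lemma \ref{lemOsc} (ii) give
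\[
o(A(s))\le o(A)+\Big|\int_s^tk^{\Psi(r)}o(A(r))\,\dd r\Big|\ .
\]
The function $o(A(r))$ is bounded in $\ell^1$, since $o_x(A(r))=o_x(A)$ for $x\notin\Lambda_L$. We may therefore iterate the inequality, which yields the series (\ref{defR}).
\end{proof}

\section{Lattice Fermions with Long-Range Interactions}

\subsection{Weighted Banach Spaces of Long-Range Models}

The translation-invariant elements of $\W_w$ form a separable Banach space, in which finite-range interactions are dense. Let $\mathbb B_w$ be its closed unit ball.

\begin{definition}[Long-range models]\mbox{ }\newline
$\M_w$ is the space of pairs $\m=(\Phi,(\mathfrak a_n)_{n\in\N})$, where $\Phi\in\W_w^\R$, each $\mathfrak a_n$ is a finite signed Borel measure on $\mathbb B_w^n$ invariant under $(\Psi^{(1)},\dots,\Psi^{(n)})\mapsto(\Psi^{(n)*},\dots,\Psi^{(1)*})$, and
\[
\|\m\|_w\doteq\|\Phi\|_w+\sum_{n\in\N}n^2|\mathfrak a_n|(\mathbb B_w^n)<\infty\ .
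\]
The model is called translation-invariant if $\Phi$ is.
\end{definition}

\noindent The local Hamiltonians of such a model are $U_L^\Phi+\sum_n|\Lambda_L|^{1-n}\int U_L^{\Psi^{(1)}}\cdots U_L^{\Psi^{(n)}}\dd\mathfrak a_n$.

\begin{remark}[Comparison with the models of \cite{BP2}]\label{remEmb}\mbox{ }\newline
The norm used in \cite{BP2} is $\|\Phi\|_\W=\sup_{x,y}\mathbf F(x,y)^{-1}\sum_{\cZ\ni x,y}\|\Phi_\cZ\|$, with $C_{\mathbf F}\doteq\sup_x\sum_y\mathbf F(x,y)<\infty$. Summing over $y$ gives $\|\Phi\|_\lin\le C_{\mathbf F}\|\Phi\|_\W$. Given a model in the space $\M$ of \cite[Definition 4.1]{BP2}, push $\mathfrak a_n$ forward by $\Psi\mapsto\Psi/C_{\mathbf F}$ in each variable and multiply it by $C_{\mathbf F}^n$. This defines a linear map $\M\to\M_\lin$ of norm at most $C_{\mathbf F}$. It preserves the local Hamiltonians, and also the approximating interactions and classical energies defined below. Hence every result for $\M_\lin$ applies to all of $\M$.
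\end{remark}

\subsection{Approximating Interactions}

The energy density observable of $\Psi\in\W_\su$ is
\[
\e_\Psi\doteq\frac1{\ell_1\cdots\ell_d}\sum_{x:\ 0\le x_i<\ell_i}\ \sum_{\cZ\ni x}\frac{\Psi_\cZ}{|\cZ|}\ .
\]
The denominator $|\cZ|$ cancels the factor $|\cZ|$ in Lemma \ref{lemOsc} (i), so that
\begin{equation}\label{edens}
\|\e_\Psi\|\le\|\Psi\|_\su\ ,\qquad\tn{\e_\Psi}\le2\|\Psi\|_\su\ .
\end{equation}
This is the reason why no finite-range assumption will be needed. As in \cite[Definition 6.3]{BP2}, the approximating interaction of $\m\in\M_w$ at $\rho\in E$ is given by the Bochner integrals
\begin{equation}\label{approx}
\Phi^{(\m,\rho)}\doteq\Phi+\sum_{n\in\N}\int_{\mathbb B_w^n}\sum_{m=1}^n\Psi^{(m)}\prod_{j\ne m}\rho(\e_{\Psi^{(j)}})\ \dd\mathfrak a_n\ .
\end{equation}

\begin{lemma}[Regularity of approximating interactions]\label{lemApprox}\mbox{ }\newline
The mapping $(\m,\rho)\mapsto\Phi^{(\m,\rho)}$ is continuous from $\M_w\times E$ to $\W_w^\R$, and
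\[
\|\Phi^{(\m,\rho)}\|_w\le\|\m\|_w\ ,\qquad\|\Phi^{(\m,\rho')}-\Phi^{(\m,\rho)}\|_w\le2\|\m\|_w\,\mathbf d(\rho,\rho')\ .
\]
\end{lemma}

\begin{proof}
Self-adjointness comes from the symmetry of $\mathfrak a_n$, and the first bound from (\ref{edens}). For the second, telescope the products. The $n$th integrand then has $n(n-1)$ terms, each of norm at most $2\mathbf d(\rho,\rho')$ by (\ref{edens}). Continuity in $\rho$ follows from dominated convergence. Joint continuity follows from linearity in $\m$ and the first bound.
\end{proof}

\section{Continuous Functions on States}\label{secFun}

\subsection{Poisson Structure}

Let $\mathfrak C\doteq C(E;\mathbb C)$ and $\hat A(\rho)\doteq\rho(A)$. The polynomials in $\{\hat A:A\in\U_0\}$ form a dense $*$-subalgebra $\mathfrak C_{\U_0}$ of $\mathfrak C$. Following \cite[Section 5.2]{BP2}, let $\mathfrak Y$ be the space of $f\in\mathfrak C$ for which there is a (necessarily unique) $\mathrm Df\in C(E;\U)$ with
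\[
\lim_{\lambda\to0^+}\lambda^{-1}\big(f((1-\lambda)\rho+\lambda\upsilon)-f(\rho)\big)=\upsilon(\mathrm Df(\rho))\ ,\qquad\rho,\upsilon\in E\ .
\]
The Poisson bracket of $f,g\in\mathfrak Y$ is $\{f,g\}(\rho)\doteq\rho(i[\mathrm Df(\rho),\mathrm Dg(\rho)])$. The classical energies of $\m\in\M_w$ are
\[
\mathrm h_L^\m(\rho)\doteq\rho(U_L^\Phi)+\sum_{n\in\N}|\Lambda_L|^{1-n}\int_{\mathbb B_w^n}\prod_{j=1}^n\rho(U_L^{\Psi^{(j)}})\ \dd\mathfrak a_n\ .
\]
Since $\|U_L^\Psi\|\le|\Lambda_L|$ on $\mathbb B_w$, they can be differentiated term by term and belong to $\mathfrak Y$.

\subsection{An Algebra of Differentiable Functions}

Our domain for the generators is modelled on Carath\'eodory's definition of the derivative.

\begin{definition}[Functions with a continuous slope]\mbox{ }\newline
$\mathfrak X$ is the set of $f\in\mathfrak C$ for which there is $G\in C(E\times E;\D)$, called a slope of $f$, such that
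\[
f(\rho')-f(\rho)=(\rho'-\rho)(G(\rho,\rho'))\ ,\qquad\rho,\rho'\in E\ .
\]
\end{definition}

\noindent Taking $\rho'=(1-\lambda)\rho+\lambda\upsilon$ shows that $\mathfrak X\subseteq\mathfrak Y$, with
\begin{equation}\label{DG}
\mathrm Df(\rho)=G(\rho,\rho)-\rho(G(\rho,\rho))\one\ .
\end{equation}
For $A\in\D$, the function $\hat A$ has the constant slope $A$. A product $fg$ has the slope $g(\rho')G_f+f(\rho)G_g$. Thus $\mathfrak X$ is a $*$-algebra containing $\mathfrak C_{\U_0}$.

\section{Classical Part of the Long-Range Dynamics}\label{secMain}

\subsection{Self-Consistency Equations}

For $\m\in C(\R;\M_w)$ and $\xi\in C(\R;E)$, put $\Phi^{(\m,\xi)}(t)\doteq\Phi^{(\m(t),\xi(t))}$. This function belongs to $C(\R;\W_w^\R)$ by Lemma \ref{lemApprox}. The infinite-volume dynamics is not available a priori, so we first state self-consistency in differential form.

\begin{definition}[Solutions]\mbox{ }\newline
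A solution for $\m\in C(\R;\M_w)$ is a function $\xi\in C(\R;E)$ such that
\begin{equation}\label{SC}
\partial_t\,\xi(t)(A)=\xi(t)\big(\delta^{\Phi^{(\m,\xi)}(t)}(A)\big)\ ,\qquad t\in\R,\ A\in\U_0\ .
\end{equation}
If $\m=(\Psi,0)$, we speak of a solution for $\Psi$.
\end{definition}

\noindent The right-hand side is continuous in $t$. By (\ref{der}) and density, the integrated form of (\ref{SC}) holds for all $A\in\D$. Uniqueness turns out to be governed by the condition
\begin{equation}\label{O}
\int_1^\infty\frac{w(n)}{n^2}\,\dd n=\infty\ .\tag{O}
\end{equation}
We put $\Omega(u)\doteq\int_1^{2/u}w(n)n^{-2}\dd n$ for $u\in(0,2]$, so that (\ref{O}) reads $\Omega(0^+)=\infty$.

\begin{theorem}[Self-consistency equations]\label{thmSC}\mbox{ }\newline
\emph{(i)} Assume (\ref{O}). For each $\Psi\in C(\R;\W_w^\R)$, the automorphisms $\tau_{t,s}^{(L,\Psi)}$ converge strongly, locally uniformly in $(s,t)$, to $*$-automorphisms $\tau_{t,s}^\Psi$. For each $\m\in C(\R;\M_w)$, $s\in\R$ and $\rho\in E$, exactly one solution $\varpi^\m(s,\cdot\,;\rho)$ takes the value $\rho$ at time $s$. It is also the only $\xi\in C(\R;E)$ satisfying
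\begin{equation}\label{FP}
\xi(t)=\rho\circ\tau_{t,s}^{\Phi^{(\m,\xi)}}\ ,\qquad t\in\R\ .
\end{equation}
Moreover, $\varpi^\m\in C(\R^2;\mathrm{Aut}(E))$ and $\varpi^\m(s,t)=\varpi^\m(r,t)\circ\varpi^\m(s,r)$. If $\rho\ne\rho'$ and $\|\m(r)\|_w\le M$ for $r$ between $s$ and $t$, then
\[
\big|\Omega\big(\mathbf d(\varpi^\m(s,t;\rho),\varpi^\m(s,t;\rho'))\big)-\Omega\big(\mathbf d(\rho,\rho')\big)\big|\le10M|t-s|\ .
\]
\emph{(ii)} Assume that (\ref{O}) fails. Then there are $\Phi\in\W_w^\R$, $\rho\in E$, $A\in\U_0\cap\U^+$ and $t>0$ such that $\rho(\tau_{t,0}^{(L,\Phi)}(A))$ has no limit as $L\to\infty$, and several solutions for $\Phi$ take the value $\rho$ at time $0$. Uniqueness also fails for some translation-invariant $\m\in C(\R;\M_w)$.\smallskip\newline
\emph{(iii)} If $\sum_k(2^{-k}w(2^k))^{1/2}<\infty$, the time-independent interaction $\Phi$ in \emph{(ii)} can be chosen translation-invariant.
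\end{theorem}

\begin{proof}
Assertion (i) is contained in Lemma \ref{lemStab} and Corollary \ref{corFlow}. Assertions (ii) and (iii) are Propositions \ref{propNoLimit} and \ref{propPulse}.
\end{proof}

Equation (\ref{FP}) is the self-consistency equation of \cite[Theorem 6.5]{BP2}. By Remark \ref{remEmb}, that theorem therefore holds for every $\m\in C(\R;\M)$.

\begin{remark}[Examples of weights]\mbox{ }\newline
The weight $w(n)=n(1+p^{-1}\ln n)^{-p}$ falls under (i) for $0<p\le1$, under (ii) for $p>1$, and under (iii) for $p>2$. The weights $n^\theta$, $0\le\theta<1$, fall under (iii). Condition (\ref{O}) is sharp among autonomous models, and also among translation-invariant ones. For models with both properties, we do not decide the range $1<p\le2$.
\end{remark}

\subsection{Liouville's Equation}

Under (\ref{O}), Theorem \ref{thmSC} shows that
\[
V_{t,s}^\m(f)\doteq f\circ\varpi^\m(s,t)\ ,\qquad f\in\mathfrak C\ ,
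\]
defines a strongly continuous family of $*$-automorphisms of $\mathfrak C$ with $V_{t,s}^\m=V_{r,s}^\m V_{t,r}^\m$. If $\m$ is constant, uniqueness makes $(V_{t,0}^\m)_{t\in\R}$ a $C_0$-group, whose generator we denote by $\daleth^\m$. Differentiability of the flow is governed by a stronger condition than (\ref{O}), namely
\begin{equation}\label{L}
\inf_{n\ge1}w(n)/n>0\ .\tag{L}
\end{equation}
It implies that $\W_w=\W_\lin$, with equivalent norms.

\begin{theorem}[Non-autonomous classical dynamics]\label{thmL}\mbox{ }\newline
\emph{(i)} Assume (\ref{L}) and let $\m\in C(\R;\M_w)$. Then $V_{t,s}^\m(\mathfrak X)=\mathfrak X\subseteq\mathrm{dom}(\daleth^{\m(t)})$ for all $s,t\in\R$. For $f\in\mathfrak X$,
\begin{equation}\label{gen}
\daleth^{\m(t)}(f)(\rho)=\rho\big(\delta^{\Phi^{(\m(t),\rho)}}(\mathrm Df(\rho))\big)\ ,\qquad\rho\in E\ ,
\end{equation}
and $(s,t)\mapsto V_{t,s}^\m(f)$ belongs to $C^1(\R^2;\mathfrak C)$, with
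\begin{equation}\label{evol}
\partial_tV_{t,s}^\m(f)=V_{t,s}^\m\circ\daleth^{\m(t)}(f)\ ,\qquad\partial_sV_{t,s}^\m(f)=-\daleth^{\m(s)}\circ V_{t,s}^\m(f)\ .
\end{equation}
Uniformly on $E_{\vec\ell}$, one has
\[
\partial_sV_{t,s}^\m(f)=-\lim_{L\to\infty}\{\mathrm h_L^{\m(s)},V_{t,s}^\m(f)\}
\]
and, if $\m$ is translation-invariant,
\[
\partial_tV_{t,s}^\m(f)=\lim_{L\to\infty}V_{t,s}^\m\big(\{\mathrm h_L^{\m(t)},f\}\big)\ .
\]
\emph{(ii)} Assume that (\ref{O}) holds and (\ref{L}) fails. Then there are a constant translation-invariant model $\m\in\M_w$, translation-invariant states $\rho,\upsilon$ and a self-adjoint $A\in\U_{\{0\}}\cap\U^+$ such that, for every $t\ne0$,
\[
\lim_{\lambda\to0^+}\lambda^{-1}\Big(V_{t,0}^\m(\hat A)((1-\lambda)\rho+\lambda\upsilon)-V_{t,0}^\m(\hat A)(\rho)\Big)=+\infty\ .
\]
In particular, $V_{t,0}^\m(\hat A)$ lies outside the domain $\mathfrak Y$ of the Poisson bracket.
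\end{theorem}

\begin{proof}
For (i), combine Lemmata \ref{lemSlope}, \ref{lemEvol} and \ref{lemPoisson} with the invariance of $E_{\vec\ell}$ in Corollary \ref{corFlow}. Assertion (ii) is Proposition \ref{propNonDiff}.
\end{proof}

Part (i) extends \cite[Theorem 6.11]{BP2} to every decay function and every $\m\in C(\R;\M)$. The second identity in (\ref{evol}) is the equation left open there. As in \cite{BP2}, the flow depends on $\vec\ell$ through $\e_\Psi$. Any given periodic state is covered by taking $\vec\ell$ to be one of its periods.

\begin{corollary}[Autonomous dynamics]\label{corL}\mbox{ }\newline
Assume (\ref{L}) and let $\m\in\M_w$. Then $\partial_tV_{t,0}^\m(f)=\lim_{L\to\infty}\{\mathrm h_L^\m,V_{t,0}^\m(f)\}$ uniformly on $E_{\vec\ell}$, for all $f\in\mathfrak X$. Moreover, $\mathfrak C_{\U_0}$ is a core for $\daleth^\m$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thmL} and $V_{t,s}^\m=V_{t-s,0}^\m$. A dense subspace of the domain that is invariant under the group is a core \cite[Proposition II.1.7]{EN}, so $\mathfrak X$ is a core.

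Let $f\in\mathfrak X$ have the slope $G$. Then $f_L(\rho)\doteq f(\rho\circ\mathbb P_L)$ has the slope $\mathbb P_LG(\rho\circ\mathbb P_L,\rho'\circ\mathbb P_L)$. By Lemma \ref{lemOsc} (iv) and compactness of $E$, this slope tends to $G$ in $C(E\times E;\D)$, and $f_L\to f$ in $\mathfrak C$. Hence $f_L\to f$ in the graph norm, by (\ref{der}) and (\ref{gen}). Finally, $f_L$ is a $C^1$ function on the state space of $\U_{\Lambda_L}$, which is a finite-dimensional convex body. It is thus a $C^1$-limit of polynomials, and these converge in the graph norm, again by (\ref{gen}).
\end{proof}

\section{Technical Proofs}\label{secProofs}

\subsection{Well-Posedness}

We first compare an arbitrary solution with the dynamics of a reference interaction in $\W_\lin$.

\begin{lemma}[Duhamel formula]\label{lemDuh}\mbox{ }\newline
Let $\xi$ be a solution for $\Psi'\in C(\R;\W_\su^\R)$, and let $\Psi\in C(\R;\W_\lin^\R)$. For $A\in\U_0$ and $s,t\in\R$, put $A_L(r)\doteq\tau_{t,r}^{(L,\Psi)}(A)$. Then
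\[
\xi(t)(A)=\lim_{L\to\infty}\Big\{\xi(s)(A_L(s))+\int_s^t\xi(r)\big(\delta^{\Psi'(r)-\Psi(r)}(A_L(r))\big)\dd r\Big\}\ .
\]
\end{lemma}

\begin{proof}
For large $L$, $A_L$ is a $C^1$ curve in the finite-dimensional algebra $\U_{\Lambda_L}$. Hence
\[
\partial_r\,\xi(r)(A_L(r))=\xi(r)\big(\delta^{\Psi'(r)-\Psi(r)}(A_L(r))\big)+\xi(r)\big((\delta^{\Psi(r)}-\delta_L^{\Psi(r)})(A_L(r))\big)\ .
\]
By (\ref{der}) and Proposition \ref{propOsc}, the modulus of the last term is at most
\[
2\sum_x\big(\mathrm R_{t,r}^\Psi\,o(A)\big)_x\sum_{\cZ\ni x,\ \cZ\nsubseteq\Lambda_L}\|\Psi(r)_\cZ\|\ .
\]
This tends to $0$ for each $r$, and it is bounded uniformly in $L$ and in $r$ between $s$ and $t$. Integrate over $r$ and use dominated convergence.
\end{proof}

The next lemma is the central estimate. The reference interaction is a truncation in the \emph{cardinality} of the supports, at a level inversely proportional to the distance between the two solutions.

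\begin{lemma}[Stability and uniqueness]\label{lemStab}\mbox{ }\newline
Let $\xi,\xi'$ be solutions for $\m\in C(\R;\M_w)$ and put $\Delta(t)\doteq\mathbf d(\xi(t),\xi'(t))$. On any interval where $\Delta>0$ and $\|\m(\cdot)\|_w\le M$, the function $\Omega\circ\Delta$ is $10M$-Lipschitz. Under (\ref{O}), $\Delta$ vanishes either everywhere or nowhere.
\end{lemma}

\begin{proof}
We work on such an interval. By (\ref{der}) and (\ref{SC}), $\Delta$ is $4M$-Lipschitz there. Put $\Psi\doteq\Phi^{(\m,\xi)}$, $\Psi'\doteq\Phi^{(\m,\xi')}$ and $\varphi_r\doteq\xi'(r)-\xi(r)$. For real $\nu\ge1$, let $\Psi^\nu$ be obtained from $\Psi$ by deleting the terms with $|\cZ|>\nu$. Then $\Psi^\nu\in C(\R;\W_\lin^\R)$. The two monotonicity properties of $w$ and Lemma \ref{lemApprox} give
\[
\|\Psi^\nu(r)\|_\lin\le\frac{M\nu}{w(\nu)}\ ,\qquad\|\Psi(r)-\Psi^\nu(r)\|_\su\le\frac M{w(\nu)}\ ,\qquad\|\Psi'(r)-\Psi(r)\|_\su\le2M\Delta(r)\ .
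\]
Apply Lemma \ref{lemDuh} to $\xi'$ and to $\xi$, both with the reference interaction $\Psi^\nu$, and subtract. With $A_L(r)=\tau_{t,r}^{(L,\Psi^\nu)}(A)$, we get
\[
\varphi_t(A)=\lim_{L\to\infty}\Big\{\varphi_s(A_L(s))+\int_s^t\Big[\varphi_r\big(\delta^{\Psi(r)-\Psi^\nu(r)}(A_L(r))\big)+\xi'(r)\big(\delta^{\Psi'(r)-\Psi(r)}(A_L(r))\big)\Big]\dd r\Big\}\ .
\]
Now use $\|\varphi_r\|\le2$, (\ref{der}) and Proposition \ref{propOsc}, and take the supremum over $\tn A\le1$:
\[
\Delta(t)\le\mathrm e^{4M\nu|t-s|/w(\nu)}\Big(\Delta(s)+4M\Big|\int_s^t\Big(\frac1{w(\nu)}+\Delta(r)\Big)\dd r\Big|\Big)\ .
\]
Let $s$ be an interior point at which $\Delta$ is differentiable. Choose $\nu=2/\Delta(s)\ge1$ and let $t$ tend to $s$ from either side. Since $\Delta(s)=2/\nu\le2/w(\nu)$,
\[
|\dot\Delta(s)|\le4M\Big(\frac{\nu\Delta(s)+1}{w(\nu)}+\Delta(s)\Big)\le\frac{20M}{w(2/\Delta(s))}\ .
\]
As $\Omega'(u)=-w(2/u)/2$, the locally Lipschitz function $\Omega\circ\Delta$ has a derivative bounded by $10M$ almost everywhere. This proves the first assertion.

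Suppose that $\Delta$ vanishes somewhere but not everywhere. Then a component of $\{\Delta>0\}$ has a finite endpoint, near which $\Omega\circ\Delta$ stays bounded while $\Delta\to0$. This contradicts (\ref{O}).
\end{proof}

\begin{lemma}[Compactness of approximate solutions]\label{lemComp}\mbox{ }\newline
Let $w$ be any weight and $\m\in C(\R;\M_w)$. Let $L_j\to\infty$ in $\N\cup\{\infty\}$, and let $\theta_j\in C(\R;\R)$ tend uniformly to the identity. Suppose that $\xi_j\in C(\R;E)$ satisfies
\[
\partial_t\,\xi_j(t)(A)=\xi_j(t)\big(\delta_{L_j}^{\Psi_j(t)}(A)\big)\ ,\qquad\Psi_j\doteq\Phi^{(\m,\xi_j\circ\theta_j)}\ ,\qquad A\in\U_0\ .
\]
Then a subsequence of $(\xi_j)$ converges locally uniformly to a solution for $\m$.
\end{lemma}

\begin{proof}
For each $A\in\U_0$, the derivatives above are locally bounded uniformly in $j$, by (\ref{der}). The topology of $E$ is induced by countably many such $A$. The Arzel\`a-Ascoli theorem therefore gives a subsequence with a locally uniform limit $\xi\in C(\R;E)$. Along it, $\Psi_j(t)\to\Phi^{(\m,\xi)}(t)$ by Lemma \ref{lemApprox}. Using (\ref{jc}) and dominated convergence, we pass to the limit in the integrated equation.
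\end{proof}

\begin{corollary}[The flow and the infinite-volume dynamics]\label{corFlow}\mbox{ }\newline
Under (\ref{O}), the assertions of Theorem \ref{thmSC} (i) hold. If $\m$ is translation-invariant, then $\varpi^\m(s,t)$ preserves $E_{\vec\ell}$.
\end{corollary}

\begin{proof}
\underline{Step 1: Existence.} Take $L_j=j$, and let $\theta_j(t)$ be the point of $[t-1/j,t+1/j]$ closest to $s$. Start from $\xi_j(s)=\rho$. For $p=0,1,\dots$, the values of $\xi_j$ on $|t-s|\le p/j$ determine $\Psi_j$ on $|t-s|\le(p+1)/j$, and there we set $\xi_j(t)\doteq\rho\circ\tau_{t,s}^{(j,\Psi_j)}$. Lemma \ref{lemComp} yields a solution with $\xi(s)=\rho$. It is unique by Lemma \ref{lemStab}, which also gives the stability estimate. The cocycle property follows from uniqueness.

\step{Step 2: Continuity.} Let $(s_j,t_j,\rho_j)\to(s,t,\rho)$ and $\xi_j\doteq\varpi^\m(s_j,\cdot\,;\rho_j)$. By Lemma \ref{lemComp} with $L_j=\infty$ and $\theta_j(t)=t$, every subsequence has a further subsequence converging to a solution, whose value at $s$ must be $\rho$. Uniqueness gives $\xi_j(t_j)\to\varpi^\m(s,t;\rho)$. So $\varpi^\m$ is continuous on $\R^2\times E$. As $E$ is compact and $\varpi^\m(t,s)$ inverts $\varpi^\m(s,t)$, we get $\varpi^\m\in C(\R^2;\mathrm{Aut}(E))$.

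\step{Step 3: Thermodynamic limit.} Let $\m=(\Psi,0)$, and repeat Step 2 with $\xi_j(r)\doteq\rho_j\circ\tau_{r,s_j}^{(L_j,\Psi)}$ for arbitrary finite $L_j\to\infty$. It shows that, for $A\in\U$, $\rho(\tau_{t,s}^{(L,\Psi)}(A))$ converges to $\varpi^\m(s,t;\rho)(A)$ uniformly on compact subsets of $\R^2\times E$. By (\ref{numrad}), $\tau_{t,s}^{(L,\Psi)}(A)$ is norm-Cauchy, locally uniformly in $(s,t)$. The limits $\tau_{t,s}^\Psi$ are $*$-endomorphisms that inherit the cocycle property, so they are automorphisms. Moreover, $t\mapsto\rho\circ\tau_{t,s}^\Psi$ is the unique solution for $\Psi$ with value $\rho$ at $s$.

\step{Step 4: Fixed-point form.} By definition, $\xi$ is a solution for $\m$ exactly when it is a solution for the interaction $\Phi^{(\m,\xi)}$. By Step 3, this together with $\xi(s)=\rho$ is equivalent to (\ref{FP}). If $\m$ is translation-invariant, then $\xi(\cdot)\circ\alpha_x$ is a solution for the same interaction. It equals $\xi$ as soon as $\rho\circ\alpha_x=\rho$.
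\end{proof}

\subsection{Differentiability}

In this subsection we assume (\ref{L}) and fix $\m\in C(\R;\M_w)$.

\begin{lemma}[Dynamics on $\D$]\label{lemD}\mbox{ }\newline
\emph{(i)} For $\Psi\in C(\R;\W_\lin^\R)$, $\tau_{t,s}^\Psi$ is an operator on $\D$ of norm at most $\exp(4|\int_s^t\|\Psi(r)\|_\lin\dd r|)$. If $\xi$ is a solution for $\Psi'\in C(\R;\W_\su^\R)$, then
\begin{equation}\label{Duh}
\xi(t)(A)=\xi(s)(\tau_{t,s}^\Psi(A))+\int_s^t\xi(r)\big(\delta^{\Psi'(r)-\Psi(r)}\circ\tau_{t,r}^\Psi(A)\big)\dd r\ ,\qquad A\in\D\ .
\end{equation}
\emph{(ii)} Let $P$ be a metric space and $(p,r)\mapsto\Psi^p(r)\in\W_\lin^\R$ be continuous on $P\times\R$. Then $(p,s,t,A)\mapsto\tau_{t,s}^{\Psi^p}(A)$ is continuous from $P\times\R^2\times\D$ to $\D$.
\end{lemma}

\begin{proof}
(i) The bounds of Proposition \ref{propOsc} pass to the limit $L\to\infty$. The majorant $\mathrm R_{t,s}^\Psi o(A)$ does not depend on $L$, so $\tau_{t,s}^{(L,\Psi)}(A)\to\tau_{t,s}^\Psi(A)$ in $\D$ by dominated convergence. Lemma \ref{lemDuh} then gives (\ref{Duh}) on $\U_0$, and hence on $\D$.

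(ii) By the operator bound, it suffices to treat a fixed $A$. Let $(p_j,s_j,t_j)\to(p,s,t)$ and
\[
B_j\doteq\tau_{t_j,s_j}^{\Psi^{p_j}}(A)-\tau_{t,s}^{\Psi^p}(A)\ .
\]
Apply (\ref{Duh}) with $\Psi'=\Psi^{p_j}$, $\Psi=\Psi^p$ and an arbitrary initial state. With (\ref{numrad}), (\ref{der}) and the strong continuity of $\tau^{\Psi^p}$ on $\U$, it shows that $\|B_j\|\to0$. Thus $o_x(B_j)\to0$ for every $x$. Also,
\[
o(B_j)\le\big(\mathrm R_{t_j,s_j}^{\Psi^{p_j}}+\mathrm R_{t,s}^{\Psi^p}\big)o(A)\ ,
\]
and the right-hand side converges in $\ell^1$, by (\ref{defR}). Hence $\tn{B_j}\to0$.
\end{proof}

\begin{lemma}[Propagation of slopes]\label{lemSlope}\mbox{ }\newline
For $f\in\mathfrak X$, the function $V_{t,s}^\m(f)$ has a slope $G_{t,s}$ such that $(s,t,\rho,\rho')\mapsto G_{t,s}(\rho,\rho')\in\D$ is continuous. In particular, $V_{t,s}^\m(\mathfrak X)=\mathfrak X$.
\end{lemma}

\begin{proof}
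Given $s,\rho,\rho'$, write
\[
\xi_r\doteq\varpi^\m(s,r;\rho)\ ,\quad\xi'_r\doteq\varpi^\m(s,r;\rho')\ ,\quad\Psi\doteq\Phi^{(\m,\xi)}\ ,\quad\Psi'\doteq\Phi^{(\m,\xi')}\ ,\quad\tau\doteq\tau^\Psi\ .
\]
For $B\in\D$, define the following Bochner integral in $\D$:
\[
\mathsf K_r(B)\doteq\sum_{n\ge2}\int_{\mathbb B_w^n}\sum_{\substack{m,j=1\\ m\ne j}}^n\xi'_r\big(\delta^{\Psi^{(m)}}(B)\big)\prod_{\substack{l<j\\ l\ne m}}\xi_r(\e_{\Psi^{(l)}})\prod_{\substack{l>j\\ l\ne m}}\xi'_r(\e_{\Psi^{(l)}})\ \e_{\Psi^{(j)}}\ \dd\mathfrak a_n(r)\ .
\]
By (\ref{der}) and (\ref{edens}), $\mathsf K_r$ is an operator on $\D$ of norm at most $6\|\m(r)\|_w$. As in Lemma \ref{lemApprox}, $\mathsf K_r(B)$ is jointly continuous in $(r,s,\rho,\rho',B)$. Telescoping the products in (\ref{approx}) gives
\[
\xi'_r\big(\delta^{\Psi'(r)-\Psi(r)}(B)\big)=\varphi_r(\mathsf K_r(B))\ ,\qquad\varphi_r\doteq\xi'_r-\xi_r\ .
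\]
Apply (\ref{Duh}) to $\xi'$ and subtract $\xi_t=\rho\circ\tau_{t,s}$. We obtain the linear Volterra equation
\[
\varphi_t(A)=\varphi_s(\tau_{t,s}(A))+\int_s^t\varphi_r\big(\mathsf K_r\tau_{t,r}(A)\big)\dd r\ ,\qquad A\in\D\ .
\]
Iterating it yields $\varphi_t=(\rho'-\rho)\circ\mathsf T_{t,s}$ on $\D$, where, with $r_0\doteq t$,
\[
\mathsf T_{t,s}(A)\doteq\tau_{t,s}(A)+\sum_{p\ge1}\int_s^{r_0}\!\dd r_1\cdots\int_s^{r_{p-1}}\!\dd r_p\ \tau_{r_p,s}\,\mathsf K_{r_p}\tau_{r_{p-1},r_p}\cdots\mathsf K_{r_1}\tau_{r_0,r_1}(A)\ .
\]
Indeed, for $s,t$ in a compact interval, the $p$th term and the $p$th remainder are bounded by $C^{p+1}\|A\|_\D/p!$, with $C$ independent of $\rho,\rho'$.

By Lemma \ref{lemD} (ii), with parameter $(s,\rho)$, each term is a continuous $\D$-valued function of $(s,t,\rho,\rho',A)$. So is the sum. If $G$ is a slope of $f$, we can therefore take $G_{t,s}(\rho,\rho')\doteq\mathsf T_{t,s}(G(\xi_t,\xi'_t))$. Finally, $V_{t,s}^\m$ maps $\mathfrak X$ onto itself because its inverse is $V_{s,t}^\m$.
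\end{proof}

\begin{lemma}[Forward and backward equations]\label{lemEvol}\mbox{ }\newline
Let $f\in\mathfrak X$. Then $f\in\mathrm{dom}(\daleth^{\m(t)})$, Equations (\ref{gen}) and (\ref{evol}) hold, and both derivatives in (\ref{evol}) belong to $C(\R^2;\mathfrak C)$.
\end{lemma}

\begin{proof}
Denote the right-hand side of (\ref{gen}) by $\mathcal L_tf(\rho)$. Let $g\in\mathfrak X$ have the slope $G$, fix $r\in\R$, and put $\rho_h\doteq\varpi^\m(r,r+h;\rho)$. The integrated form of (\ref{SC}), applied to $G(\rho,\rho_h)\in\D$, gives
\[
h^{-1}\big(V_{r+h,r}^\m(g)-g\big)(\rho)=\int_0^1\rho_{\theta h}\Big(\delta^{\Phi^{(\m(r+\theta h),\rho_{\theta h})}}\big(G(\rho,\rho_h)\big)\Big)\dd\theta\ .
\]
The right-hand side is continuous in $(h,\rho)\in\R\times E$. At $h=0$ it equals $\mathcal L_rg(\rho)$, by (\ref{DG}). Since $E$ is compact,
\begin{equation}\label{quot}
\lim_{h\to0}h^{-1}\big(V_{r+h,r}^\m(g)-g\big)=\mathcal L_rg\qquad\text{in }\mathfrak C\ .
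\end{equation}
The same argument allows $g=g_h$ to depend on $h$, with limit $\mathcal L_rg_0$, provided the slopes are jointly continuous in $(h,\rho,\rho')$.

Applied to the constant model $\m(t)$, (\ref{quot}) gives $f\in\mathrm{dom}(\daleth^{\m(t)})$ and (\ref{gen}). Next, the cocycle property yields
\begin{align*}
V_{t+h,s}^\m(f)-V_{t,s}^\m(f)&=V_{t,s}^\m\big(V_{t+h,t}^\m(f)-f\big)\ ,\\
V_{t,s+h}^\m(f)-V_{t,s}^\m(f)&=-\big(V_{s+h,s}^\m(g_h)-g_h\big)\ ,\qquad g_h\doteq V_{t,s+h}^\m(f)\ .
\end{align*}
By Lemma \ref{lemSlope}, (\ref{quot}) applies in both cases and gives (\ref{evol}). The same lemma shows that both derivatives are jointly continuous in $(s,t,\rho)$.
\end{proof}

\begin{lemma}[Generators as limits of Poisson brackets]\label{lemPoisson}\mbox{ }\newline
For every constant model $\m\in\M_w$ and $f\in\mathfrak X$, $\{\mathrm h_L^\m,f\}\to\daleth^\m(f)$ uniformly on $E_{\vec\ell}$.
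\end{lemma}

\begin{proof}
Let $\Phi_L(\rho)$ be the interaction (\ref{approx}) with every $\rho(\e_\Psi)$ replaced by $\rho(U_L^\Psi)/|\Lambda_L|$. Then $\mathrm{Dh}_L^\m(\rho)$ equals $U_L^{\Phi_L(\rho)}$ up to a multiple of $\one$, so that
\[
\{\mathrm h_L^\m,f\}(\rho)=\rho\big(\delta_L^{\Phi_L(\rho)}(\mathrm Df(\rho))\big)\ .
\]
For $\Psi\in\mathbb B_w$, the difference $\rho(U_L^\Psi)/|\Lambda_L|-\rho(\e_\Psi)$ tends to $0$ uniformly in $\rho\in E_{\vec\ell}$. Indeed, it is a boundary term of order $1/L$ when $\Psi$ has finite range, and it is linear in $\Psi$ and bounded by $2\|\Psi\|_w$. By dominated convergence, $\|\Phi_L(\rho)-\Phi^{(\m,\rho)}\|_w\to0$ uniformly on $E_{\vec\ell}$. The pairs $(\Phi^{(\m,\rho)},\mathrm Df(\rho))$ range over a compact subset of $\W_\su\times\D$. The assertion now follows from (\ref{der}), (\ref{jc}) and (\ref{gen}).
\end{proof}

\section{Counterexamples}\label{secEx}

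We identify $z\in\Z$ with $(z,0,\dots,0)\in\Z^d$. Fix one spin $\mathrm s\in\mathrm S$ and write $a_x\doteq a_{x,\mathrm s}$, $\n_x\doteq a_x^*a_x$ and $c_x\doteq a_x+a_x^*$.

The sum of all translates of an $N$-site operator of norm one normally has an interaction norm of order $Nw(N)$. If nearby translates exclude one another, regrouping them saves the factor $N$.

\begin{lemma}[Grouping exclusive translates]\label{lemPack}\mbox{ }\newline
Let $B=B^*\in\U_\cZ\cap\U^+$ with $\|B\|\le1$, and let $m,N\in\N$. Assume that $B\alpha_{jm}(B)=0$ for $0<j<N$, and that $\tilde\cZ\doteq\bigcup_{j=0}^{N-1}(\cZ+jm)$ has at most $5N$ points. Define a translation-invariant interaction by
\[
\Theta_{\tilde\cZ+x}\doteq\frac1N\sum_{j=0}^{N-1}\alpha_{x+jm}(B)\ ,\qquad x\in\Z^d\ ,
\]
all other terms being zero. Then $\|\Theta\|_w\le25w(N)$, and $\delta^\Theta=\sum_xi[\alpha_x(B),\cdot\,]$ on $\U_0$.
\end{lemma}

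\begin{proof}
The $N$ summands are self-adjoint and their pairwise products vanish, so $\|\Theta_{\tilde\cZ+x}\|\le1/N$. Each site lies in at most $5N$ translates of $\tilde\cZ$, and $w(5N)\le5w(N)$. Finally, each $\alpha_x(B)$ occurs in $N$ terms.
\end{proof}

\subsection{Failure of Uniqueness and of the Thermodynamic Limit}

We encode a free Majorana chain in such a way that its $k$th bond has $2^k$ disjoint realizations. Their couplings add up, whereas the interaction norm sees only one realization per site. When (\ref{O}) fails, the bonds become strong enough for a signal to arrive from infinity in finite time.

\step{Lines:} For $k\ge0$, put
\[
n_k\doteq2^k\ ,\qquad N_k\doteq8n_k\ ,\qquad\kappa_k\doteq n_k/w(n_k)\ .
\]
The sequence $(\kappa_k)$ is non-decreasing, with $\kappa_0=1$. If (\ref{O}) fails, then $\sum_k\kappa_k^{-1}<\infty$, because $\int_{n_k}^{2n_k}w(n)n^{-2}\dd n\ge(2\kappa_k)^{-1}$. Define integers by
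\[
m_{-1}\doteq5\ ,\quad m_0\doteq80\ ,\quad m_{k+1}\doteq2m_k+m_{k-1}\ ,\qquad y_0\doteq0\ ,\quad y_{k+1}\doteq y_k+4n_km_k\ ,
\]
and let $\cY_k\doteq\{y_k+pm_{k-1}:0\le p<n_k\}$. The \emph{lines of level $k$} are the $n_k$ sets
\[
\{y+jm_k:0\le j<N_k\}\ ,\qquad y\in\cY_k\ .
\]
The union $\mathcal Q$ of all lines is contained in $5\Z$.

\begin{lemma}[Intersections of lines]\label{lemLines}\mbox{ }\newline
Two lines of consecutive levels have exactly one common point. Any other two distinct lines are disjoint. The lines of level $k$ lie in $[y_k,y_k+9n_km_k)\subseteq[y_k,y_{k+2})$.
\end{lemma}

\begin{proof}
We have $\gcd(m_k,m_{k-1})=5$ and $m_k\ge5N_{k+1}$. So, for $|p|<N_{k+1}$, $m_k$ divides $pm_{k-1}$ only if $p=0$. In particular, lines of the same level are disjoint. A common point of the line $p$ of level $k$ and the line $p'$ of level $k+1$ corresponds to indices $0\le j<N_k$ and $0\le j'<N_{k+1}$ with
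\[
(p-j')m_{k-1}=(4n_k+p'+2j'-j)m_k\ .
\]
The only possibility is $j'=p$ and $j=4n_k+p'+2p$, and these indices are in the allowed ranges. The last assertion follows from $y_{k+2}-y_k\ge20n_km_k$. It settles the case of levels differing by at least two.
\end{proof}

Let $h_k\doteq c_0c_{m_k}\cdots c_{(N_k-1)m_k}$. It is an even self-adjoint unitary, because $4$ divides $N_k$. To the line starting at $y\in\cY_k$ we attach $h_{k,y}\doteq\alpha_y(h_k)$, and we put $\h_k\doteq h_{k,y_k}$. By Lemma \ref{lemLines}, operators attached to lines of consecutive levels anticommute, and all other pairs commute.

Let $\Xi_k$ be the interaction that equals $h_{k,y}$ on the corresponding line of level $k$ and vanishes on all other sets.

\step{Markers:} We also need a translation-invariant substitute for $\Xi_k$. Put $D_0\doteq0$ and, for $k\ge1$, choose integers $D_k\equiv1\pmod5$ with $D_k\ge10\max\{D_{k-1},y_{k+2}\}$. Let
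\[
\mathcal K^\pm\doteq\bigcup_{k\ge1}(\cY_k\pm D_k)\ ,\qquad P_k\doteq\n_{-D_k}\n_{D_k}\prod_{j=1}^{N_k-1}(\one-\n_{D_k+jm_k})\ ,\qquad B_k\doteq P_kh_k=h_kP_k\ .
\]
Since $P_k\alpha_{jm_k}(P_k)=0$ for $0<j<N_k$, Lemma \ref{lemPack} applies to $(B_k,m_k,N_k)$. It gives a translation-invariant interaction $\Theta_k$ with
\begin{equation}\label{normTheta}
\|\Theta_k\|_w\le25w(8n_k)\le200\,n_k/\kappa_k\ .
\end{equation}

\step{Constraints:} We call \emph{constraints} the following projections:
\begin{itemize}
\item $\n_x$ for $x\in\mathcal K^+\cup\mathcal K^-$;
\item $\one-\n_x$ for $x\in\Z^d\setminus(\mathcal Q\cup\mathcal K^+\cup\mathcal K^-)$;
\item $\frac12(\one+h_{k,y}\h_k)$ for $k\ge1$ and $y\in\cY_k\setminus\{y_k\}$.
\end{itemize}
They commute with each other and with every $\h_l$. Let $\mathcal F$ be the set of states that give the value $1$ to all of them. For $\upsilon\in\mathcal F$ and any constraint $\Pi$, one has $\upsilon(\Pi A)=\upsilon(A\Pi)=\upsilon(A)$.

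\begin{lemma}[Effective couplings]\label{lemEff}\mbox{ }\newline
Let $\upsilon\in\mathcal F$, $A\in\U_0$, $k\ge1$ and $x\in\Z^d$. Then $\upsilon([\alpha_x(B_k),A])$ equals $\upsilon([\h_k,A])$ if $x\in\cY_k$, and vanishes otherwise. Moreover,
\[
\upsilon(\delta^{\Xi_k}(A))=\upsilon(\delta^{\Theta_k}(A))=n_k\,\upsilon(i[\h_k,A])\ .
\]
\end{lemma}

\begin{proof}
If one of the sites $x\pm D_k$ is outside $\mathcal Q\cup\mathcal K^+\cup\mathcal K^-$, a constraint annihilates $\alpha_x(B_k)$ from both sides. Otherwise, both sites are integers with residues in $\{0,1,-1\}$ modulo $5$, and their difference is congruent to $2$. This forces $x+D_k=y+D_l$ and $x-D_k=y'-D_{l'}$, with $y\in\cY_l$ and $y'\in\cY_{l'}$. Hence
\[
0.9(D_l+D_{l'})\le2D_k\le1.1(D_l+D_{l'})\ .
\]
The growth of $(D_k)$ leaves only $l=l'=k$, so that $x\in\cY_k$.

Conversely, let $x\in\cY_k$ and $0<j<N_k$. The site $x+D_k+jm_k$ is congruent to $1$ and lies in $[D_k,1.1D_k]$. It can thus belong to $\mathcal Q\cup\mathcal K^+\cup\mathcal K^-$ only if $x+jm_k\in\cY_k$, which Lemma \ref{lemLines} excludes. Every factor of $\alpha_x(P_k)$ is therefore a constraint, and
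\[
\upsilon([\alpha_x(B_k),A])=\upsilon([h_{k,x},A])=\upsilon([\h_k,A])\ .
\]
The last equality holds because $\frac12(\one+h_{k,x}\h_k)$ annihilates $h_{k,x}-\h_k$. Summing over $x$ completes the proof.
\end{proof}

\step{The encoded chain:} Put $\eta_0\doteq\h_0$ and $\eta_k\doteq i\eta_{k-1}\h_k$. For $l\ge1$, $\h_l$ anticommutes with $\eta_{l-1}$ and $\eta_l$, and commutes with the other $\eta_k$. It follows that the $\eta_k$ are mutually anticommuting self-adjoint unitaries, and that
\begin{equation}\label{chainComm}
i[\h_l,\eta_{l-1}]=-2\eta_l\ ,\qquad i[\h_l,\eta_l]=2\eta_{l-1}\ .
\end{equation}

\begin{lemma}[States of the encoded chain]\label{lemChain}\mbox{ }\newline
There are states $\omega_u\in\mathcal F$, indexed by the real sequences $u=(u_k)_{k\ge0}$ with $\|u\|_{\ell^2}\le1$, such that $\omega_u(\eta_k)=u_k$ and the following holds. Let $g_0\doteq0$ and $g_k\in C(\R;\R)$ for $k\ge1$. If $\|u(t)\|_{\ell^2}\le1$ and
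\begin{equation}\label{chain}
\dot u_k=g_ku_{k-1}-g_{k+1}u_{k+1}\ ,\qquad k\ge0\ ,
\end{equation}
then $t\mapsto\omega_{u(t)}$ is continuous and
\[
\partial_t\,\omega_{u(t)}(A)=\frac12\sum_{l\ge1}g_l(t)\,\omega_{u(t)}(i[\h_l,A])\ ,\qquad A\in\U_0\ .
\]
\end{lemma}

\begin{proof}
Each constraint has the form $(\one+S)/2$, where $S$ is a multiple of a Majorana monomial. No non-empty product of distinct such $S$ is a scalar. Indeed, those of the first two kinds sit at distinct sites outside $\mathcal Q$. A product of those of the third kind is, up to a sign, a product over a non-empty family of lines. A line of the highest level $k$ in this family has $N_k$ points, at most $n_{k-1}$ of which lie on other lines of the family.

Hence the product $\Pi_p$ of the first $p$ constraints, in some enumeration, has trace $2^{-p}$. Let $\omega$ be a limit point of the states $2^p\,\mathrm{tr}(\Pi_p\,\cdot\,)$. Then $\omega\in\mathcal F$, and
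\begin{equation}\label{central}
\omega(BA)=\omega(AB)\qquad\text{for }A\in\U\text{ and }B\in C^*(\h_0,\h_1,\dots)\ .
\end{equation}
Conjugating by $\h_{k+1}$ shows that $\omega(\eta_kA)=0$ whenever $A$ commutes with $\h_{k+1}$. For a local $A$, this holds for all large $k$.

The series $\eta(u)\doteq\sum_ku_k\eta_k$ converges in norm, with $\eta(u)^2=\|u\|_{\ell^2}^2\one$. Thus $\one+\eta(u)\ge0$. By (\ref{central}),
\[
\omega_u(A)\doteq\omega((\one+\eta(u))A)
\]
is a state in $\mathcal F$ with $\omega_u(\eta_k)=u_k$. For a local $A$, $\omega_u(A)$ involves only finitely many $u_k$, which gives the continuity. Finally, by (\ref{chainComm}) and (\ref{central}),
\[
\frac12\sum_{l\ge1}g_l\,\omega_u(i[\h_l,A])=\sum_{l\ge1}g_l\,\omega\big((u_{l-1}\eta_l-u_l\eta_{l-1})A\big)=\sum_{k\ge0}(g_ku_{k-1}-g_{k+1}u_{k+1})\,\omega(\eta_kA)\ ,
\]
where all sums are finite.
\end{proof}

Below, $e_k$ denotes the $k$th unit sequence.

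\begin{proposition}[Absence of a thermodynamic limit]\label{propNoLimit}\mbox{ }\newline
If (\ref{O}) fails, there are $\Phi\in\W_w^\R$ and $t>0$ such that $\omega_{e_0}(\tau_{t,0}^{(L,\Phi)}(\eta_0))$ does not converge, and several solutions for $\Phi$ take the value $\omega_{e_0}$ at time $0$. If $\sum_k\kappa_k^{-1/2}<\infty$, then $\Phi$ can be taken translation-invariant.
\end{proposition}

\begin{proof}
\underline{Step 1: The interaction.} Put $\beta_k\doteq\kappa_k$ in the first case and $\beta_k\doteq\kappa_k^{1/2}$ in the second. In both, $\beta_0=1$ and $b_k\doteq\beta_k^{-1}$ is summable. With $g_k\doteq(\beta_{k-1}\beta_k)^{1/2}\le\beta_k$, define, respectively,
\[
\Phi\doteq\sum_{k\ge1}\frac{g_k}{2n_k}\,\Xi_k\qquad\text{or}\qquad\Phi\doteq\sum_{k\ge1}\frac{g_k}{2n_k}\,\Theta_k\ .
\]
In the first case the sum is taken term by term. Each site lies on at most two lines, so $\|\Phi\|_w\le8$. In the second case, $\|\Phi\|_w\le100\sum_k\kappa_k^{-1/2}$ by (\ref{normTheta}).

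\step{Step 2: Suitable boxes.} Let $K\ge1$. In the first case, take $L_K\doteq y_K+9n_Km_K$. The box $\Lambda_{L_K}$ contains exactly the lines of level at most $K$. In the second case, take $L_K\doteq2D_K$. For $k\le K$, the box contains all terms of $\Theta_k$ that involve some $\alpha_y(B_k)$ with $y\in\cY_k$. For $k>K$ it contains no term of $\Theta_k$, since these have diameter at least $2D_k$. In both cases, Lemma \ref{lemEff} gives
\[
\upsilon(\delta_{L_K}^\Phi(A))=\frac12\sum_{k=1}^Kg_k\,\upsilon(i[\h_k,A])\ ,\qquad\upsilon\in\mathcal F,\ A\in\U_0\ .
\]
Let $u^K$ solve (\ref{chain}) with $u^K(0)=e_0$ and with $g_k$ replaced by $0$ for $k>K$. This is a finite antisymmetric system, so $\|u^K(t)\|_{\ell^2}=1$. By Lemma \ref{lemChain}, $\omega_{u^K(t)}$ and $\omega_{e_0}\circ\tau_{t,0}^{(L_K,\Phi)}$ solve the same linear differential equation on $\U_{\Lambda_{L_K}}$. Therefore,
\[
\omega_{e_0}\big(\tau_{t,0}^{(L_K,\Phi)}(\eta_0)\big)=u_0^K(t)\ .
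\]

\step{Step 3: Divergence.} For $0\le k\le K$, let $z_k\doteq\beta_k^{1/2}\int_0^\infty\mathrm e^{-t}u_k^K(t)\dd t$. Put $z_{-1}\doteq1$ and $z_{K+1}\doteq0$. Equation (\ref{chain}) becomes $z_{k-1}=b_kz_k+z_{k+1}$ for $0\le k\le K$. Hence $z_0,\dots,z_K$ are positive and
\[
\int_0^\infty\mathrm e^{-t}u_0^K(t)\,\dd t=\cfrac1{b_0+\cfrac1{b_1+\cfrac1{\ddots+\cfrac1{b_K}}}}\ .
\]
The values for $K$ and $K+1$ differ in modulus by $(q_Kq_{K+1})^{-1}$, where $q_{-1}=1$, $q_0=b_0$ and $q_k=b_kq_{k-1}+q_{k-2}$. Since $q_K\le\prod_k(1+b_k)<\infty$, the integrals do not converge as $K\to\infty$. By dominated convergence, there is $t>0$ for which $(u_0^K(t))_K$ has two distinct limit points. Lemma \ref{lemComp}, applied to $\omega_{e_0}\circ\tau_{\cdot,0}^{(L_K,\Phi)}$ along the two corresponding subsequences, produces two distinct solutions.
\end{proof}

\begin{proposition}[Non-uniqueness for translation-invariant models]\label{propPulse}\mbox{ }\newline
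If (\ref{O}) fails, some translation-invariant $\Psi\in C(\R;\W_w^\R)$ has two distinct solutions that agree for $t\le0$.
\end{proposition}

\begin{proof}
Choose positive $\varepsilon_k\to0$ with $\sum_k(\varepsilon_k\kappa_k)^{-1}<\infty$, and put $t_k\doteq2\sum_{l\ge k}(\varepsilon_l\kappa_l)^{-1}$ for $k\ge1$. Take continuous functions $0\le g_k\le\varepsilon_k\kappa_k$, supported in $[t_{k+1},t_k]$ and of integral $\pi/2$. Let
\[
\Psi(t)\doteq\sum_{k\ge1}\frac{g_k(t)}{2n_k}\,\Theta_k\ .
\]
By (\ref{normTheta}), $\|\Psi(t)\|_w\le100\varepsilon_k$ on $[t_{k+1},t_k]$. So $\Psi$ is continuous, including at $t=0$.

On $[t_{k+1},t_k]$, Equation (\ref{chain}) is a plane rotation taking $e_k$ to $-e_{k-1}$. Concatenate these rotations so that $u(t_{k+1})=(-1)^ke_k$. Set $u(t)\doteq e_0$ for $t\ge t_1$ and $u(t)\doteq0$ for $t\le0$. Each component vanishes near $t=0$, so (\ref{chain}) holds on all of $\R$. By Lemmata \ref{lemEff} and \ref{lemChain}, both $\omega_{u(t)}$ and the constant function $\omega_0$ are solutions for $\Psi$.
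\end{proof}

\subsection{Failure of Differentiability}

Here the interaction fills or empties a whole block of $n$ sites at once. A small chemical potential $\nu$ detunes this transition by $n\nu$, and a mean-field term makes $\nu$ depend on the state.

The projection $I_x\doteq(\one-\n_{x-1})\n_x(\one-\n_{x+1})$ detects an isolated particle at $x$. For even $n\ge2$, let
\[
v_n\doteq I_1I_{n+4}\,a_3\cdots a_{n+2}\ .
\]
This even operator turns the occupation word $010\,1^n\,010$ on the sites $0,\dots,n+5$ into $010\,0^n\,010$, and annihilates every other word. We call $\{3,\dots,n+2\}$ its core. The operators
\[
X_n\doteq v_n+v_n^*\ ,\qquad Y_n\doteq i(v_n-v_n^*)\ ,\qquad Z_n\doteq v_n^*v_n-v_nv_n^*
\]
satisfy the Pauli relations, with unit $X_n^2$.

\begin{lemma}[Independence of the blocks]\label{lemBlocks}\mbox{ }\newline
Every $I_y$ commutes with every $\alpha_x(v_n)$. If $(x,n)\ne(x',n')$, then $\alpha_x(v_n)$ commutes with $\alpha_{x'}(v_{n'})$ and its adjoint. Moreover, $X_n\alpha_j(X_n)=0$ for $0<j<n$.
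\end{lemma}

\begin{proof}
Since $n\ge2$, exchanging the two words does not change the set of isolated particles. This is the first assertion.

Let $F_{x,n}$ project onto the configurations with isolated particles at $x+1$ and $x+n+4$, and none in between. It is a polynomial in the $I_y$, and $F_{x,n}\alpha_x(v_n)=\alpha_x(v_n)$. Consider the open segments $(x+1,x+n+4)$ and $(x'+1,x'+n'+4)$. If they overlap without coinciding, then $F_{x,n}F_{x',n'}=0$, and all products of the two operators or their adjoints vanish. This covers the last assertion. If they are disjoint, the core of each operator is disjoint from the support of the other, and they commute.
\end{proof}

\begin{proposition}[Infinite derivative of the flow]\label{propNonDiff}\mbox{ }\newline
Theorem \ref{thmL} (ii) holds with $A=\n_0$.
\end{proposition}

\begin{proof}
Since (\ref{L}) fails, there are even integers $n_1<n_2<\cdots$ with $w(n_k)\le4^{-k}n_k$. (They are unrelated to the $n_k$ of the previous subsection.) Put $J_k\doteq2^{-k}/w(n_k)$.

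\step{Step 1: The states.} Cut every lattice line parallel to the first axis into consecutive blocks of $n_k+6$ sites, in the same way on each line. On each block take the even state whose density is proportional to the translate of the projection $(X_{n_k}^2+X_{n_k})/2$. Even states on disjoint regions have a product state \cite[Theorem 11.2]{AM}. Let $\rho_k$ be the average of this product over the shifts $0,\dots,n_k+5$. It is translation-invariant.

In the product state, consecutive isolated particles are at distances alternating between $n_k+3$ and $3$. Therefore,
\[
\rho_k(X_{n_l})=\frac{\delta_{k,l}}{n_k+6}\ ,\qquad\rho_k(Y_{n_l})=\rho_k(Z_{n_l})=0\ ,\qquad\rho_k(I_0)=\frac2{n_k+6}\le\frac14\ .
\]
Put $\rho\doteq\sum_{k\ge1}2^{-k}\rho_k$ and $\mu\doteq\rho(I_0)\le1/4$. Let $\upsilon$ be the average of the two occupation-number states in which $\n_x$ is $1$ exactly for even, respectively odd, $x_1$, the modes with other spins being empty. Then $\upsilon(I_0)=1/2$, and $\upsilon$ vanishes on all $X_n,Y_n,Z_n$.

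\step{Step 2: The model.} By Lemma \ref{lemBlocks}, Lemma \ref{lemPack} applies to $(X_{n_k},1,n_k)$. Call the resulting interaction $\Theta'_k$. Then $\sum_kJ_k\|\Theta'_k\|_w\le25$. Define interactions $\mathsf N$ and $\mathsf I$ by $\mathsf N_{\{x\}}\doteq\n_x$ and $\mathsf I_{\{x-1,x,x+1\}}\doteq I_x$, so that $\mathsf N,\mathsf I/9\in\mathbb B_w$.

The model $\m$ has $\Phi\doteq\sum_kJ_k\Theta'_k-\mu\mathsf N$. Its only non-zero measure is $\mathfrak a_2$, which gives mass $9/2$ to each of $(\mathsf N,\mathsf I/9)$ and $(\mathsf I/9,\mathsf N)$. For $\sigma\in E$,
\[
\Phi^{(\m,\sigma)}=\sum_kJ_k\Theta'_k+(\sigma(\e_{\mathsf I})-\mu)\,\mathsf N+\sigma(\e_{\mathsf N})\,\mathsf I\ .
\]

\step{Step 3: The trajectory.} Let $\rho^\lambda\doteq(1-\lambda)\rho+\lambda\upsilon$ and $\xi\doteq\varpi^\m(0,\cdot\,;\rho^\lambda)$. By Lemma \ref{lemBlocks}, each $\xi(t)(I_x)$ is constant in time. The coefficient of $\mathsf N$ is thus the constant
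\[
\nu\doteq\lambda(1/2-\mu)\ge\lambda/4\ .
\]
The derivation $\delta^{\mathsf I}$ annihilates $\n_0$ and all translates of $X_{n_k},Y_{n_k},Z_{n_k}$. Let $\mathsf x_k,\mathsf y_k,\mathsf z_k$ be the expectations in $\xi(t)$ of a fixed translate of these three operators. By (\ref{SC}), Lemma \ref{lemBlocks} and $\delta^{\mathsf N}(v_n)=-inv_n$,
\[
\dot{\mathsf x}_k=-\nu n_k\mathsf y_k\ ,\qquad\dot{\mathsf y}_k=\nu n_k\mathsf x_k-2J_k\mathsf z_k\ ,\qquad\dot{\mathsf z}_k=2J_k\mathsf y_k\ .
\]
With $\vartheta_k\doteq(4J_k^2+\nu^2n_k^2)^{1/2}$, we find, for every translate,
\[
\mathsf y_k(t)=\frac{(1-\lambda)2^{-k}}{n_k+6}\,\nu n_k\,\frac{\sin(\vartheta_kt)}{\vartheta_k}\ .
\]
Next, $i[\alpha_x(X_n),\n_0]$ equals $\alpha_x(Y_n)$ for the $n$ translates whose core contains $0$, and vanishes otherwise. Hence $\partial_t\xi(t)(\n_0)=\sum_kJ_kn_k\mathsf y_k(t)$, a uniformly convergent series. Integrating,
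\[
V_{t,0}^\m(\hat\n_0)(\rho^\lambda)=\rho^\lambda(\n_0)+(1-\lambda)\,\nu\sum_{k\ge1}\frac{2^{-k}J_kn_k^2}{n_k+6}\cdot\frac{1-\cos(\vartheta_kt)}{\vartheta_k^2}\ .
\]

\step{Step 4: Divergence.} All terms of the last series are non-negative. The first factor of the $k$th term is at least $1/4$, since $2^{-k}J_kn_k\ge1$. As $\lambda\to0^+$, the second factor tends to $(1-\cos(2J_kt))/(4J_k^2)$, which in turn tends to $t^2/2$ as $k\to\infty$. For $t\ne0$, Fatou's lemma shows that the series tends to $+\infty$ as $\lambda\to0^+$. Since $\nu\ge\lambda/4$ and $V_{t,0}^\m(\hat\n_0)(\rho)=\rho(\n_0)$, the difference quotient tends to $+\infty$ as well.
\end{proof}

\begin{remark}[Quantum-spin systems]\label{remSpin}\mbox{ }\newline
For quantum spins, take $\U^+=\U$ and let $\Gamma_x$ be the group of conjugations by the clock-and-shift unitaries at $x$. Then $\mathbb E_x$ is the normalized partial trace and Lemma \ref{lemOsc} holds, so the proofs of the positive results are unchanged. The counterexamples carry over to spins $1/2$: replace $a_x$ with the lowering operator, and $c_x$ with the Pauli matrix $\sigma^1_x$ or $\sigma^2_x$ according to the parity of the level. For $w\equiv1$, Proposition \ref{propNoLimit} then shows that the class $\mathcal B_{\mathrm{sd}}$ of interactions generating a dynamics, as used in \cite{JPS}, is a proper subset of the space $\mathcal B_{\mathrm s}$ of absolutely summable translation-invariant interactions, in every dimension.
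\end{remark}

\end{document}
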